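\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cW{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nearly exponentially small logarithmic means]{Nearly exponentially small logarithmic means of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a completely multiplicative function $f:\N\to\{-1,1\}$ for which
\[
\Big|\sum_{n\le N}\frac{f(n)}{n}\Big|\le \exp\Big(-\frac{N}{(\log N)^{3+o(1)}}\Big)
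\]
for infinitely many $N$. This replaces the power $N^{1/3}$ in a theorem of Klurman, Munsch and Sun by $N^{1-o(1)}$, and is best possible up to the logarithmic factor. The integers $N$ may be prescribed, subject to a mild growth condition. The proof randomizes $f$ at primes of size about $(\log N)^2$, and uses Ginibre's correlation inequality in place of pointwise bounds for a characteristic function.
\end{abstract}

\maketitle

\section{Introduction}

For a completely multiplicative function $f:\N\to\{-1,1\}$, write
\[
L(f,x):=\sum_{n\le x}\frac{f(n)}{n}.
\]
Unlike the unweighted partial sums of $f$, the sum $L(f,N)$ never vanishes, because exactly one of its terms has the largest power of $2$ in the denominator. Clearing denominators gives
\begin{equation}\label{e:lower}
|L(f,N)|\ge \frac1{\operatorname{lcm}(1,\dots,N)}=\exp(-(1+o(1))N).
\end{equation}
With lower bounds for $L(1,\chi)$ in mind, Klurman, Munsch and Sun \cite{KMS} asked how small $L(f,N)$ can be when only multiplicativity is assumed. They proposed nearly exponential decay along a subsequence as the goal, and constructed \cite[Theorem 1]{KMS} a function $f$ with
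\begin{equation}\label{e:KMS}
|L(f,N)|\ll \exp\Big(-c\,\frac{N^{1/3}}{(\log N)^{1/3}}\Big)
\end{equation}
for infinitely many $N$. To our knowledge this is the strongest bound in the literature. For the related questions of how negative $L(f,N)$ can be, and of the structure of $f$ when $L(f,N)$ is small, see \cite{GS07,KM}.

Our first result reaches that goal. Throughout, we put
\[
\eta(N):=\exp\Big(-\frac{N}{(\log N)^3(\log\log N)^{29}}\Big).
\]

\begin{theorem}\label{t:main}
There is a completely multiplicative function $f:\N\to\{-1,1\}$ such that
\[
\Big|\sum_{n\le N}\frac{f(n)}{n}\Big|\le \eta(N)
\]
for infinitely many integers $N$.
\end{theorem}

By \eqref{e:lower}, the power of $N$ in the exponent is optimal. In other words, multiplicativity improves the trivial lower bound by at most a factor $(\log N)^{3+o(1)}$ in the exponent. We have not tried to reduce the power of $\log\log N$.

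\subsection{Prescribed scales and prescribed values}

The construction in \cite{KMS} produces scales with $N_{i+1}=2^{N_i}$. We deduce Theorem \ref{t:main} from a more general statement, in which the scales are given in advance and may be much denser, and the target need not be $0$.

\begin{theorem}\label{t:general}
There is an absolute constant $c_0>0$ with the following property. Let $N_1,N_2,\ldots\ge 3$ be integers and $\tau_1,\tau_2,\dots$ be real numbers such that
\[
N_{i+1}\ge N_i\exp\big((\log\log N_i)^2\big)\quad\text{and}\quad |\tau_i|\le \frac{c_0}{\log N_i}
\]
for all $i$. Then there is a completely multiplicative function $f:\N\to\{-1,1\}$ such that
\[
|L(f,N_i)-\tau_i|\le \eta(N_i)
\]
for all sufficiently large $i$.
\end{theorem}

If $f$ is allowed to depend on $N$, no subsequence is needed.

\begin{corollary}\label{c:all}
For every sufficiently large $N$ and every real $\tau$ with $|\tau|\le c_0/\log N$, there is a completely multiplicative $f:\N\to\{-1,1\}$ with $|L(f,N)-\tau|\le\eta(N)$. In particular,
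\[
\min_f|L(f,N)|=\exp\big(-N^{1+o(1)}\big)\qquad(N\to\infty).
\]
\end{corollary}

\begin{Rem}
For a given $N$ there are at most $2^{\pi(N)}$ values $L(f,N)$, so some admissible $\tau$ is at distance $\gg 2^{-\pi(N)}/\log N$ from all of them. Hence the exponent $3$ of $\log N$ in Theorem \ref{t:general} cannot be lowered below $1$. The same count suggests that $-\log\min_f|L(f,N)|$ has order $N/\log N$. We prove neither of the two bounds in this prediction, and the correct power of $\log N$ remains open.
\end{Rem}

Let us describe the ideas of the proof. Once $f$ is known at the primes up to $\sqrt N$, the sum $L(f,N)$ is an affine function of the remaining signs:
\begin{equation}\label{e:affine}
L(f,N)=\sum_{\substack{n\le N\\ p\mid n\,\Rightarrow\, p\le\sqrt N}}\frac{f(n)}{n}+\sum_{\sqrt N<p\le N}f(p)\alpha_p,\qquad \alpha_p:=\frac{L(f,N/p)}{p}.
\end{equation}
We keep the framework of \cite{KMS}. One starts near the Liouville function $\lambda$, flips some large primes to come within $O(1/N)$ of the target, and finishes by Fourier analysis of a random sum $\sum\pm\alpha_p$. The modification of $\lambda$ goes back to Granville and Soundararajan \cite{GS07}, and the Fourier approach to Bettin, Molteni and Sanna \cite{BMS18}. The exponent $1/3$ in \eqref{e:KMS}, as in the earlier work of Benatar and Nishry on signed harmonic sums \cite{GTZ20}, comes from a pointwise bound for $\prod_p\cos(2\pi t/p)$, which is strong enough only for $\log t\le N^{1/3+o(1)}$.

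We do not improve that bound. Instead we vary the weights $L(f,N/p)$, by choosing $f$ at random at primes $q$ of size about $(\log N)^2$. Changing $f(q)$ moves $\alpha_p$ by $2/(pq)$ when $q\le N/p<2q$. If $t/(pq)$ is close to an integer for sufficiently many $q$, then $p$ divides an integer near $t$ that does not depend on $p$, and this can happen for few $p$. Arguments of this kind appear in Croot's work on unit fractions \cite{Cr03}. It follows that any one frequency $t$ is damped by a good proportion of the choices of weights. However, there are far too few choices for a union bound over $\exp(N^{1-o(1)})$ frequencies.

The main new step is to control the total Fourier mass instead, using the correlation inequality of Ginibre \cite{Gi70}. Suppose that one block of large primes could be used $s$ times, with $s$ different choices of weights. We show that, for some $s\ll\log N$, this would reduce the logarithm of the Fourier mass by a fixed proportion. Ginibre's inequality implies that one of the $s$ choices, used alone, reduces it by a proportion $\gg1/s$. We then move to a new block of large primes and a new set of small primes, and repeat. This is a Fourier analogue of Pl\"unnecke's theorem \cite{Pl70} that adding a basis of order $s$ raises the Schnirelmann density of a set from $\delta$ to at least $\delta^{1-1/s}$.

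In Section \ref{S:local} we state the key local result, Lemma \ref{l:key}, and reduce it to a contraction estimate for a single block. That estimate is proved in Section \ref{S:contraction}. In Section \ref{S:proofs} we join the scales together and prove the results stated above.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The letters $p,q$ denote primes. The integer $N$ is sufficiently large, and
\[
\ell:=\log N,\qquad \ell_2:=\log\log N.
\]
All constants in Sections \ref{S:local} and \ref{S:contraction} are absolute.

\section{Small scale distribution of weighted harmonic sums}\label{S:local}

We first choose the primes to be used. Haselgrove \cite{Ha58} proved that $L(\lambda,x)$ takes negative values. Let $C$ be the least positive integer with $-\Delta:=L(\lambda,C)<0$. Then $C>5$ and $0<\Delta\le 1/C$. Writing $p_n$ for the $n$th prime, we reserve the set
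\[
\cR:=\{p_n:\ n\text{ is prime},\ p_n>C\}
\]
for randomization. Its counting function is $(1+o(1))x/(\log x)^2$, and it does not contain two consecutive primes.

Let $K$ be any integer with
\begin{equation}\label{e:K}
\ell^2\ell_2^6\le K\le \ell^2\ell_2^9,
\end{equation}
and put
\[
b:=2\lceil\ell\rceil,\quad J:=2\lceil \ell\ell_2^3\rceil,\quad m:=\Big\lfloor\frac{N}{5K^2}\Big\rfloor,\quad T:=\exp\Big(\frac{N\ell^3}{K^3\ell_2}\Big),\quad d:=\Big\lceil\frac{5\log T}{\ell}\Big\rceil .
\]
Then $\log K\sim2\ell_2$, $T^{-1/2}\le\eta(N)$, and
\begin{equation}\label{e:md}
\frac md\asymp\frac{K\ell_2}{\ell^2},\qquad\text{so that}\qquad \ell_2^7\ll\frac md\ll\ell_2^{10}.
\end{equation}

Let $q_1<q_2<\cdots$ be the elements of $\cR\cap(K,2K]$. There are $\gg\ell^2\ell_2^4$ of them, which is more than $2bJ$. For $1\le j\le J$ set
\[
\cQ_j:=\{q_n:\ (2j-2)b<n\le(2j-1)b\},\qquad k_j:=\max\cQ_j .
\]
Note that $k_j+b\le q_{2jb}\le 2K$, and that all elements of later sets $\cQ_{j'}$ exceed $k_j+b$. The interval $(N/(k_j+b),N/k_j]$ has length at least $Nb/(4K^2)$. By the prime number theorem with the classical error term, it contains at least $(1+o(1))N/(2K^2)$ primes, and hence at least $(1+o(1))N/(4K^2)$ primes outside $\cR$. Let $\cP_j$ consist of the first $m$ of the latter. The sets $\cP_j$ are disjoint subsets of $(N/(2K),N/K]$. We write $\cP=\bigcup_j\cP_j$ and $\cQ=\bigcup_j\cQ_j$.

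A product of $d$ primes of $\cP$ exceeds $N^{d/2}\ge T^{5/2}$. Therefore
\begin{equation}\label{e:few}
\#\{p\in\cP:\ p\mid n\}<d\qquad\text{for every integer $n$ with }0<|n|\le5T^2 .
\end{equation}

For $p\in\cP$, the number $\alpha_p$ in \eqref{e:affine} depends only on the values of $f$ at the primes up to $2K$. A prime $q\in\cQ$ has no multiple in $[1,2K]$ other than itself. Thus
\begin{equation}\label{e:alpha}
\alpha_p=\frac1p\Big(\gamma_p+\sum_{q\in\cQ_j}\frac{f(q)}{q}\Big)\qquad(p\in\cP_j),
\end{equation}
where $\gamma_p$ does not depend on the values of $f$ on $\cQ_j\cup\dots\cup\cQ_J$. The trivial bound $|L(f,N/p)|\ll\ell_2$ gives
\begin{equation}\label{e:size}
\max_{p\in\cP}|\alpha_p|\ll\frac{K\ell_2}{N},\qquad \sum_{p\in\cP}|\alpha_p|\ll\frac{J\ell_2}{K}\ll\frac1{\ell\ell_2^2}.
\end{equation}

\begin{lemma}\label{l:key}
Fix the values of $f$ arbitrarily at the primes up to $2K$ outside $\cQ$, and let $f(q)$, $q\in\cQ$, be independent uniform signs. With probability at least $1-1/N$, the following holds. For every real $x_0$ with $|x_0|\le K^2/(4N)$, there are signs $a_p\in\{-1,1\}$ such that
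\[
\Big|\sum_{p\in\cP}a_p\alpha_p-x_0\Big|\le T^{-1/2}.
\]
\end{lemma}

We shall majorize products of cosines by means of $|\cos x|\le\exp(-\frac12\sin^2x)$. Call a function on $\Z$ a \emph{damping factor} if it has the form
\begin{equation}\label{e:damping}
\phi(t)=\exp\Big(-\frac12\sum_{\nu=1}^n\sin^2(2\pi t\theta_\nu)\Big),\qquad n\ge0,\quad \theta_\nu\in\R .
\end{equation}
A product of damping factors is a damping factor. Define
\[
g(t):=e^{-\pi t^2/T^2},\qquad Z(\phi):=\sum_{t\in\Z}g(t)\phi(t).
\]
We have $1<Z(\phi)\le T+1$ and $\sum_{|t|>T^2}g(t)\le1/4$. By Poisson summation,
\begin{equation}\label{e:theta}
\vartheta(y):=\sum_{t\in\Z}g(t)e(ty)=T\sum_{n\in\Z}e^{-\pi T^2(y-n)^2}>0\qquad(y\in\R).
\end{equation}

Now fix $j$ and arbitrary real numbers $\gamma_p$, $p\in\cP_j$. To each $\sigma\in\{-1,1\}^{\cQ_j}$ we attach the damping factor
\[
\psi_\sigma(t):=\exp\bigg(-\frac12\sum_{p\in\cP_j}\sin^2\Big(\frac{2\pi t}{p}\Big(\gamma_p+\sum_{q\in\cQ_j}\frac{\sigma_q}{q}\Big)\Big)\bigg),
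\]
and we let $M$ be the product of the primes in $\cQ_j$. Thus $M>2N$ and $\log M\ll\ell\ell_2$. The numbers $\gamma_p$ disappear when we compare two sign vectors. Indeed, $\sin^2x+\sin^2y\ge\frac12\sin^2(x-y)$ and $\sin^2(\pi z)\ge4\|z\|^2$, so
\begin{equation}\label{e:pair}
\psi_\sigma(t)\psi_{\sigma'}(t)\le\exp\bigg(-\sum_{p\in\cP_j}\Big\|\frac{4t}{p}\sum_{q\in\cQ_j}\frac{\xi_q}{q}\Big\|^2\bigg),\qquad \xi:=\frac{\sigma-\sigma'}2 .
\end{equation}
In the next two lemmas $\sigma$ is uniformly distributed on $\{-1,1\}^{\cQ_j}$. Both hold uniformly in $j$ and in the $\gamma_p$.

\begin{lemma}\label{l:single}
If $t$ is an integer with $N/K^2<|t|\le T^2$, then $\E\,\psi_\sigma(t)\le2/3$.
\end{lemma}

\begin{proof}
Suppose that $p\in\cP_j$ satisfies $\|4t/(pq)\|<1/(2K^2)$ for every $q\in\cQ_j$. Then $4t/p$ is within $1/K$ of a multiple of each such $q$, so the integer $u$ nearest to $4t/p$ is divisible by $M$. The integer $\rho=4t-pu$ satisfies $|\rho|\le N/K^2$ and $\rho\equiv4t\pmod M$. Since $M>2N$, these conditions determine $\rho$ independently of $p$. Moreover $p\mid 4t-\rho$ and $0<|4t-\rho|\le5T^2$. By \eqref{e:few} there are fewer than $d\le m/2$ such primes $p$.

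Consequently there is $q\in\cQ_j$ such that $\|4t/(pq)\|\ge1/(2K^2)$ for at least $m/(2b)$ primes $p\in\cP_j$. If $\sigma$ and $\sigma'$ differ exactly at this $q$, then \eqref{e:pair} gives
\[
\psi_\sigma(t)\psi_{\sigma'}(t)\le\exp\big(-m/(8bK^4)\big)\le1/9 .
\]
One of the two factors is at most $1/3$, and the other is at most $1$. Averaging over these pairs proves the lemma.
\end{proof}

Lemma \ref{l:single} saves only a constant factor per block, which is useful once $\log Z$ is small compared with $J$. The following lemma brings us into that range.

\begin{lemma}[Contraction]\label{l:contraction}
There is a constant $c>0$ such that the following holds. Let $\phi$ be a damping factor with $D:=\log Z(\phi)\ge\ell\ell_2^2$. Then, with probability at least $c$,
\begin{equation}\label{e:contraction}
\log Z(\phi\psi_\sigma)\le\Big(1-c\,\frac{\log(N/D)}{\ell\ell_2}\Big)D .
\end{equation}
\end{lemma}

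We postpone its proof to Section \ref{S:contraction}.

\begin{proof}[Proof of Lemma \ref{l:key}]
For $0\le j\le J$ put
\[
\phi_j(t):=\exp\Big(-\frac12\sum_{p\in\cP_1\cup\dots\cup\cP_j}\sin^2(2\pi t\alpha_p)\Big),\qquad D_j:=\log Z(\phi_j),\qquad y_j:=\log\frac N{D_j}.
\]
The $D_j$ are positive and nonincreasing, and $y_0\ge1$. We reveal the values of $f$ on $\cQ_1,\dots,\cQ_J$ in this order. By \eqref{e:alpha}, the first $j-1$ steps determine $\phi_{j-1}$ and the $\gamma_p$ with $p\in\cP_j$. We then have $\phi_j=\phi_{j-1}\psi_\sigma$, where $\sigma=(f(q))_{q\in\cQ_j}$ is uniform and independent of the previous steps.

Call step $j\le J/2$ \emph{successful} if $D_{j-1}<\ell\ell_2^2$, or if \eqref{e:contraction} holds with $\phi=\phi_{j-1}$. Conditionally on the previous steps, this has probability at least $c$. By the Azuma--Hoeffding inequality, at least $cJ/4$ steps are successful, except with probability at most $\exp(-c^2J/16)\le1/(2N)$. In that event we must have
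\begin{equation}\label{e:half}
D_{J/2}<\ell\ell_2^2 .
\end{equation}
For otherwise each successful step gives $y_j\ge(1+c/(\ell\ell_2))y_{j-1}$, and then
\[
\ell\ge y_{J/2}\ge\Big(1+\frac c{\ell\ell_2}\Big)^{cJ/4},
\]
which is impossible since $J\ge\ell\ell_2^3$.

For the remaining steps, consider
\[
U_j:=\sum_{N/K^2<|t|\le T^2}g(t)\phi_j(t).
\]
By Lemma \ref{l:single}, the expectation of $U_j$ conditionally on the first $j-1$ steps is at most $\frac23U_{j-1}$. Given any outcome of the first $J/2$ steps satisfying \eqref{e:half}, Markov's inequality shows that $U_J>1/4$ with probability at most $4(2/3)^{J/2}\exp(\ell\ell_2^2)\le1/(2N)$. Altogether, $U_J\le1/4$ with probability at least $1-1/N$.

Fix an outcome with $U_J\le1/4$, and let $|x_0|\le K^2/(4N)$. Put ${\bf X}=\sum_{p\in\cP}a_p\alpha_p$ with independent uniform signs $a_p$. Averaging over these signs,
\[
\E\,\vartheta({\bf X}-x_0)=\sum_{t\in\Z}g(t)\cos(2\pi tx_0)\prod_{p\in\cP}\cos(2\pi t\alpha_p).
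\]
As in \cite{KMS}, we treat the small frequencies by positivity. If $|t|\le N/K^2$, then $|tx_0|\le1/4$, and $|t\alpha_p|\le1/4$ by \eqref{e:size}. All these terms are therefore nonnegative, and the term $t=0$ equals $1$. The other terms contribute at most $U_J+1/4\le1/2$ in absolute value. Hence some choice of signs gives $\vartheta(y)\ge1/2$, where $y={\bf X}-x_0$. By \eqref{e:size} we have $|y|\le1/2$, so \eqref{e:theta} yields $\vartheta(y)\le4Te^{-\pi T^2y^2}$. Thus $\pi T^2y^2\le\log(8T)$, and $|y|\le T^{-1/2}$.
\end{proof}

\section{A correlation inequality and proof of Lemma \ref{l:contraction}}\label{S:contraction}

The first part of the next lemma is a form of Ginibre's inequality \cite{Gi70}; see Regev and Stephens-Davidowitz \cite{RS17} for related inequalities for Gaussians on lattices. We include the proof, which is Ginibre's duplication argument.

\begin{lemma}\label{l:ginibre}
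Let $\phi,\psi_1,\dots,\psi_s$ be damping factors. Then
\begin{equation}\label{e:ginibre}
\prod_{i=1}^s\frac{Z(\phi\psi_i)}{Z(\phi)}\le\frac{Z(\phi\psi_1\cdots\psi_s)}{Z(\phi)}.
\end{equation}
Moreover, for every integer $M\ge1$,
\begin{equation}\label{e:sublattice}
Z(\phi)\le M\sum_{t\in M\Z}g(t)\phi(t).
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{e:damping} equals $e^{-n/4}\exp(\frac14\sum_\nu\cos(4\pi t\theta_\nu))$. Expanding the exponential, we see that every damping factor can be written as
\begin{equation}\label{e:posdef}
\sum_\mu A_\mu\cos(2\pi t\omega_\mu),\qquad A_\mu\ge0,\quad\sum_\mu A_\mu=1,\quad\omega_\mu\in\R .
\end{equation}
Put $w=g\phi$. By \eqref{e:theta} and \eqref{e:posdef}, $\widehat w(y):=\sum_tw(t)e(ty)$ is nonnegative for all real $y$. Hence
\[
M\sum_{t\in M\Z}w(t)=\sum_{a=0}^{M-1}\widehat w(a/M)\ge\widehat w(0),
\]
which is \eqref{e:sublattice}.

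By induction, it suffices to prove \eqref{e:ginibre} for $s=2$. We have
\begin{multline}\label{e:dup}
2\big(Z(\phi)Z(\phi\psi_1\psi_2)-Z(\phi\psi_1)Z(\phi\psi_2)\big)\\
=\sum_{t,t'\in\Z}w(t)w(t')\big(\psi_1(t)-\psi_1(t')\big)\big(\psi_2(t)-\psi_2(t')\big).
\end{multline}
Let $u=t+t'$ and $v=t-t'$, so that $(u,v)$ runs over the pairs of integers of equal parity. Then
\[
w(t)w(t')=e^{-n/2}e^{-\pi u^2/(2T^2)}e^{-\pi v^2/(2T^2)}\exp\Big(\frac12\sum_\nu\cos(2\pi u\theta_\nu)\cos(2\pi v\theta_\nu)\Big)
\]
and
\[
\cos(2\pi t\omega)-\cos(2\pi t'\omega)=-2\sin(\pi u\omega)\sin(\pi v\omega).
\]
Expand the last exponential, and use \eqref{e:posdef} for $\psi_1$ and $\psi_2$. The two minus signs cancel. The summand in \eqref{e:dup} becomes a combination, with nonnegative summable coefficients, of products $F(u)F(v)$ in which $F$ is real and $|F(u)|\le e^{-\pi u^2/(2T^2)}$. Each such product sums to
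\[
\Big(\sum_{u\text{ even}}F(u)\Big)^2+\Big(\sum_{u\text{ odd}}F(u)\Big)^2\ge0 .\qedhere
\]
\end{proof}

For the rest of this section $j$ is fixed, $q$ runs over $\cQ_j$, and $M=\prod_qq$ as before. For $p\in\cP_j$, let $\bar q$ be the inverse of $q$ modulo $p$. For $r\in\Z$ and $\xi\in\Z^{\cQ_j}$ define
\[
\Theta_{p,r}(\xi):=\Big\|\frac rp\sum_q\xi_q\bar q\Big\|,\qquad V_p(r):=\sum_q\Big\|\frac{r\bar q}{p}\Big\|^2 .
\]
If $M\mid t$, the term indexed by $p$ in \eqref{e:pair} is $\Theta_{p,4t}(\xi)^2$. In view of \eqref{e:sublattice}, we are led to study signed sums of inverses modulo $p$. Such sums are familiar from work on Egyptian fractions; compare Martin \cite{Ma00}.

In the next two lemmas $\xi=(\sigma-\sigma')/2$, where $\sigma,\sigma'$ are independent and uniform. Thus the $\xi_q$ are independent, they take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and $\E\,e(\xi_q\theta)=\cos^2(\pi\theta)$.

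\begin{lemma}\label{l:smallball}
Let $p\in\cP_j$ and $p\nmid r$.
\begin{enumerate}
\item There is a constant $c_1>0$ such that $\PP\big(\Theta_{p,r}(\xi)^2\ge c_1\min\{1,V_p(r)\}\big)\ge c_1$.
\item If $v\ge1$ is an integer and $Y:=(2K)^v\le\sqrt N$, then $\PP\big(\Theta_{p,r}(\xi)<1/(4Y^2)\big)\le2^{-v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\theta_q\in[-\frac12,\frac12]$ congruent to $r\bar q/p$ modulo $1$. Put $V=V_p(r)=\sum_q\theta_q^2$ and $W=\sin^2(\pi\sum_q\xi_q\theta_q)$. Then
\[
\E W=\frac12\Big(1-\prod_q\cos^2(\pi\theta_q)\Big)\ge\frac{1-e^{-4V}}2\gg\min\{1,V\},
\]
while
\[
\E W^2\le\min\Big\{1,\ \pi^4\,\E\Big(\sum_q\xi_q\theta_q\Big)^4\Big\}\ll\min\{1,V\}^2 .
\]
By the Paley--Zygmund inequality, $W\ge\frac12\E W$ with probability $\gg1$. Since $W\le\pi^2\Theta_{p,r}(\xi)^2$, the assertion follows.

(2) By Dirichlet's approximation theorem, there are integers $1\le y\le Y$ and $r'\equiv yr\pmod p$ with $|r'|\le p/Y$. As $Y<p$, we have $r'\ne0$. Both $v$ and the number of $q$ dividing $r'$ are at most $\ell/\log K=o(b)$. We may therefore choose a set $S\subset\cQ_j$ of $v$ primes not dividing $r'$. For $q\in S$, take an integer $u_q$ with $q\mid r'+pu_q$. Then $q\nmid u_q$ and
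\[
\frac{r'\bar q}{p}\equiv\frac{u_q}{q}+\frac{r'}{pq}\pmod1 .
\]
Let $\zeta\neq0$ be an integer vector supported on $S$, with $|\zeta_q|\le2$. The number $\sum_{q\in S}\zeta_qu_q/q$ is not an integer, and its denominator is at most $Y$. Hence
\[
Y\,\Theta_{p,r}(\zeta)\ge\Theta_{p,r'}(\zeta)\ge\frac1Y-\frac{2v}{KY}\ge\frac1{2Y}.
\]
So, once the $\xi_q$ with $q\notin S$ are fixed, at most one choice of $(\xi_q)_{q\in S}$ gives $\Theta_{p,r}(\xi)<1/(4Y^2)$. That choice has probability at most $2^{-v}$.
\end{proof}

To use part (1), we need lower bounds for $V_p(r)$. It is enough to have them for most $p$.

\begin{lemma}\label{l:regular}
All but $o(m)$ of the primes $p\in\cP_j$ have the following two properties:
\begin{enumerate}
\item $V_p(r)\ge10^{-4}b/K$ whenever $p\nmid r$;
\item $V_p(r)\ge1/16$ for all but at most $\ell^3$ residues $r$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
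Let $B$ be the number of pairs $(p,r)$ with $p\in\cP_j$, $0<r<p$ and $V_p(r)<10^{-4}b/K$. For such a pair, at least $b/2$ of the primes $q$ satisfy $\|r\bar q/p\|^2\le2\cdot10^{-4}/K$. For each of these, let $z_q$ be the residue of $r\bar q$ modulo $p$ of least absolute value, and write $qz_q=r+pu_q$. Then
\begin{equation}\label{e:uq}
q\mid r+pu_q,\qquad |u_q|\le\sqrt K/30 .
\end{equation}
Put $v=\lceil2\ell/\log K\rceil=o(b)$. Given a set $S\subset\cQ_j$ of size $v$ and integers $(u_q)_{q\in S}$, at most one pair satisfies \eqref{e:uq} for all $q\in S$. Indeed, for two such pairs $(p,r)$ and $(p',r')$, the integer $rp'-r'p$ is divisible by $\prod_{q\in S}q\ge N^2$. It must vanish, and so the reduced fractions $r/p$ and $r'/p'$ coincide. Double counting now gives
\[
B\binom{b/2}{v}\le\binom bv\Big(\frac{\sqrt K}{6}\Big)^v .
\]
Since $v\le b/4$, we have $\binom bv\le3^v\binom{b/2}v$. Hence $B\le2^{-v}K^{v/2}\le2^{-v}N\sqrt K$. This is $o(m)$, because $v\gg\ell/\ell_2$. So (1) fails for $o(m)$ primes.

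For (2), note that $V_p(r)<1/16$ implies $\prod_q\cos^2(\pi r\bar q/p)\ge1-\pi^2/16>1/3$. By orthogonality,
\[
\sum_{r\bmod p}\prod_q\cos^2\Big(\frac{\pi r\bar q}p\Big)=p\,\PP(p\mid n_\xi),\qquad n_\xi:=\sum_q\xi_q\frac Mq .
\]
The integer $n_\xi$ vanishes only if $\xi=0$, which has probability $2^{-b}\le1/N$. Otherwise $0<|n_\xi|\le M$, and $n_\xi$ has at most $2(\log M)/\ell\ll\ell_2$ prime factors in $\cP_j$. Summing over $p$, the number of pairs $(p,r\bmod p)$ with $V_p(r)<1/16$ is
\[
\ll\frac NK\Big(\frac mN+\ell_2\Big)\ll mK\ell_2=o(m\ell^3).
\]
Thus (2) also fails for $o(m)$ primes.
\end{proof}

We call $p$ \emph{regular} if it has both properties in Lemma \ref{l:regular}.

\begin{proof}[Proof of Lemma \ref{l:contraction}]
Put $x=\log(N/D)$. Since $\ell\ell_2^2\le D\le\log(T+1)\le d\ell$, we have $1\le x\le\ell$. For an integer $s$ to be chosen, let $\sigma^{(1)},\dots,\sigma^{(2s)}$ be independent uniform sign vectors, and set
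\[
\Psi:=\prod_{i=1}^{2s}\psi_{\sigma^{(i)}},\qquad \xi^{(i)}:=\frac{\sigma^{(2i-1)}-\sigma^{(2i)}}2,\qquad H_p(r):=\sum_{i=1}^s\Theta_{p,r}(\xi^{(i)})^2 .
\]
Let $\mathcal T$ be the set of multiples of $M$ in $[-T^2,T^2]$. By \eqref{e:pair},
\begin{equation}\label{e:energy}
-\log\Psi(t)\ge\sum_{p\in\cP_j}H_p(4t)\qquad(t\in\mathcal T).
\end{equation}
We claim that one can choose
\begin{equation}\label{e:s}
s\ll\min\{\ell,\ \ell\ell_2/x\}
\end{equation}
so that, with probability at least $1-1/N$,
\begin{equation}\label{e:claim}
\Psi(t)\le e^{-c_2D}\quad\text{for all but at most $e^{D/2}$ elements $t\in\mathcal T$},
\end{equation}
where $c_2>0$ is a constant. We distinguish three ranges of $D$.

\emph{Case 1: $D\le N/(2K)^8$.} Take
\[
v=\Big\lfloor\frac{x}{8\log(2K)}\Big\rfloor\ge1,\qquad Y=(2K)^v\le(N/D)^{1/8},\qquad s=\Big\lceil\frac{5\ell}v\Big\rceil .
\]
Then \eqref{e:s} holds. There are at most $N^2$ pairs $(p,r\bmod p)$. By Lemma \ref{l:smallball}(2), except with probability at most $N^22^{-vs}\le1/N$, we have $H_p(r)\ge1/(16Y^4)$ for all $p\in\cP_j$ and all $r$ not divisible by $p$. By \eqref{e:few}, a nonzero $t\in\mathcal T$ is coprime to at least $m/2$ primes of $\cP_j$. So \eqref{e:energy} gives
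\[
-\log\Psi(t)\ge\frac m{32Y^4}\gg\frac{\sqrt{ND}}{K^2}\ge D,
\]
and \eqref{e:claim} holds with $t=0$ as the only exception.

In the other two cases $D>N/(2K)^8$, so $x\ll\ell_2$. We take $s=\lceil6\ell/c_1^2\rceil$, which satisfies \eqref{e:s}. For a fixed pair $(p,r)$ with $p\nmid r$, Hoeffding's inequality shows that the event in Lemma \ref{l:smallball}(1) occurs for at least $c_1s/2$ of the vectors $\xi^{(i)}$, except with probability at most $\exp(-c_1^2s/2)\le N^{-3}$. Hence, with probability at least $1-1/N$,
\begin{equation}\label{e:HV}
H_p(r)\ge\ell\min\{1,V_p(r)\}\qquad\text{for all }p\in\cP_j\text{ and }r\in\Z .
\end{equation}
We show that \eqref{e:HV} implies \eqref{e:claim}.

\emph{Case 2: $N/(2K)^8<D\le8d\ell_2$.} A nonzero $t\in\mathcal T$ is coprime to at least $m-o(m)-d\ge m/2$ regular primes. By \eqref{e:energy}, \eqref{e:HV}, Lemma \ref{l:regular}(1) and \eqref{e:md},
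\[
-\log\Psi(t)\gg\frac{m\ell b}{K}\gg d\ell_2\gg D .
\]
Again $t=0$ is the only exception.

\emph{Case 3: $D>8d\ell_2$.} Declare $t\in\mathcal T$ exceptional if $V_p(4t)<1/16$ for at least $d$ regular primes $p$. By \eqref{e:few}, an element of $\mathcal T$ is determined by its residues modulo any $d$ primes of $\cP_j$. Lemma \ref{l:regular}(2) and \eqref{e:md} therefore bound the number of exceptional $t$ by
\[
\binom md\ell^{3d}\le\Big(\frac{em\ell^3}{d}\Big)^d\le\ell^{4d}\le e^{D/2}.
\]
For any other $t\in\mathcal T$, at least $m/2$ primes have $V_p(4t)\ge1/16$, and so
\[
-\log\Psi(t)\ge m\ell/32\ge d\ell\ge D .
\]
This proves the claim.

Suppose that \eqref{e:claim} holds. Applying \eqref{e:sublattice} to $\phi\Psi$, and separating the exceptional $t$ and those with $|t|>T^2$, we obtain
\[
Z(\phi\Psi)\le M\big(e^{D/2}+e^{-c_2D}Z(\phi)+1\big)\le e^{-c_3D}Z(\phi)
\]
for a constant $c_3>0$. Here we used $Z(\phi)=e^D$ and $\log M\ll\ell\ell_2=o(D)$. By \eqref{e:ginibre}, at least one of the $2s$ vectors $\sigma=\sigma^{(i)}$ satisfies
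\begin{equation}\label{e:good}
\log Z(\phi\psi_\sigma)\le\Big(1-\frac{c_3}{2s}\Big)D .
\end{equation}
Let $\beta$ be the probability that a single uniform $\sigma$ fails \eqref{e:good}. We have shown that $\beta^{2s}\le1/N$. Thus $\beta\le e^{-\ell/(2s)}$, which is bounded away from $1$ by the first bound in \eqref{e:s}. By the second bound in \eqref{e:s}, the inequality \eqref{e:good} implies \eqref{e:contraction} if $c$ is small enough.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:general}}\label{S:proofs}

Let $(N_i)$ be as in Theorem \ref{t:general}. Discarding finitely many terms, we may assume that $N_1$ is large. The growth condition allows only $O(2^n/n^2)$ indices $i$ with $2^n\le\log N_i<2^{n+1}$, so
\begin{equation}\label{e:summable}
\sum_i\frac1{\log N_i}<\infty .
\end{equation}
The adjustments made for the scale $N_i$ will take place inside
\[
I_i:=\big(N_i(\log N_i)^{-5/2},\,N_i\big].
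\]
The interval $I_1$ lies above $C$, and $I_{i+1}$ lies above $2N_i$.

The small primes used at one scale must be kept away from the adjustments made for the other scales. This is why we allowed a range of $K$ in \eqref{e:K}. For each $N=N_i$ we choose $K_i$ satisfying \eqref{e:K} such that
\begin{equation}\label{e:avoid}
(K_i,2K_i]\cap I_j=\emptyset\qquad\text{for all }j .
\end{equation}
To do so, first try $K^*=\lceil\ell^2\ell_2^6\rceil$. If $(K^*,2K^*]$ meets some $I_j$, then $K^*<N_j\ll K^*\ell_2^{5/2}$, and we take $K_i=N_j$ instead.

Let $\cW_i\subset I_i$ be the set of primes in
\[
\big(N_i/(2K_i),\,N_i/K_i\big]\cup\big(N_i/(C+1),\,N_i\big].
\]
The next lemma shows that the reserved primes and the earlier scales have little effect at the scale $N_i$.

\begin{lemma}\label{l:coarse}
Let $\cS_i:=\cR\cup\cW_1\cup\dots\cup\cW_{i-1}$. Uniformly over completely multiplicative $f:\N\to\{-1,1\}$ with $f(p)=-1$ for all $p\notin\cS_i$, we have
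\[
L(f,N_i)=o\Big(\frac1{\log N_i}\Big)\qquad(i\to\infty).
\]
\end{lemma}

\begin{proof}
Write $f=\lambda*h$. Then $h$ is multiplicative, with $h(p^a)=1+f(p)$ for $a\ge1$. Let $h^*$ be the multiplicative function with $h^*(p^a)=2$ for $p\in\bigcup_i\cS_i$ and $h^*(p^a)=0$ for other $p$, so that $0\le h\le h^*$. We have $\sum_{p\in\cR}1/p<\infty$ and $\sum_{p\in\cW_i}1/p\ll1/\log N_i$. By \eqref{e:summable}, it follows that $\sum_nh^*(n)/n<\infty$.

Put $N=N_i$. The prime number theorem gives $L(\lambda,y)\ll(\log2y)^{-2}$ for $y\ge1$, whence
\[
L(f,N)=\sum_{n\le N}\frac{h(n)}nL(\lambda,N/n)\ll\sum_{n\le N}\frac{h(n)}{n(\log(2N/n))^2}.
\]
The terms with $n\le\sqrt N$ contribute $O(\ell^{-2})$. For $n>\sqrt N$ we use
\[
\frac\ell2\,h(n)\le h(n)\log n\le2\sum_{\substack{kp^a=n\\p\in\cS_i,\ a\ge1}}h^*(k)\log p^a .
\]
This gives
\[
\ell\,|L(f,N)|\ll\frac1\ell+\sum_{k\ge1}\frac{h^*(k)}kG_i(N_i/k),\qquad
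G_i(y):=\sum_{\substack{p^a\le y\\p\in\cS_i,\ a\ge1}}\frac{\log p^a}{p^a(\log(2y/p^a))^2}.
\]
By Chebyshev's bound, for each $n\ge0$ the range $y/2^{n+1}<p^a\le y/2^n$ contributes $O((n+1)^{-2})$ to $G_i(y)$. In particular $G_i(y)\ll1$.

Now fix $k$ and $n$, and let $y=N_i/k$. Since $N_i/N_{i-1}\to\infty$, this range eventually lies above $N_{i-1}$. The only prime powers counted in it are then elements of $\cR$ and powers with $a\ge2$, and they contribute $o(1)$. Dominated convergence in $n$ shows that $G_i(N_i/k)\to0$ for each $k$. Dominated convergence in $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Take $c_0=\Delta\log(1+1/C)$, which is less than $\log2$. Let $f(q)$, $q\in\cR$, be independent uniform signs, and initially put $f(p)=-1$ at all other primes. We modify $f$ in stages $i=1,2,\dots$. Stage $i$ changes $f$ only on $\cW_i\setminus\cR$, by a deterministic rule that depends only on the current values of $f$ at primes up to $N_i$. The rule is to take the lexicographically first assignment on $\cW_i\setminus\cR$ for which
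\begin{equation}\label{e:goal}
|L(f,N_i)-\tau_i|\le\eta(N_i),
\end{equation}
and to do nothing if there is no such assignment. Later stages only involve primes exceeding $N_i$, so they preserve \eqref{e:goal}. It suffices to show that, almost surely, a suitable assignment exists at every sufficiently late stage.

Put $N=N_i$ and $K=K_i$, and let $\cP$ and $\cQ$ be the corresponding sets from Section \ref{S:local}. By \eqref{e:avoid}, any stage $j$ that can change $f$ at a prime up to $2K$ has $N_j\le K$. The outcome of such a stage depends only on the random signs on $\cR\cap[1,K]$. Hence the signs on $\cQ$ are independent of the values of $f$ at all the other primes up to $2K$. Conditioning on those values, we see that the conclusion of Lemma \ref{l:key} holds with probability at least $1-1/N_i$. By the Borel--Cantelli lemma, it almost surely holds for all large $i$. We fix such an outcome and a large $i$.

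Consider the quantity
\[
E:=L(f,N)-\sum_{p\in\cP}f(p)\alpha_p-\tau_i ,
\]
which by \eqref{e:affine} does not depend on the values of $f$ on $\cP$. At the start of stage $i$, Lemma \ref{l:coarse} and \eqref{e:size} give $|E|\le(c_0+o(1))/\ell$. We reduce $E$ by the flipping trick of \cite{KMS}. Since $f=\lambda$ on $[1,C]$, changing $f(p)$ from $-1$ to $1$ has the following effect:
\begin{itemize}
\item if $N/2<p\le N$, it increases $E$ by $2/p$;
\item if $N/(C+1)<p\le N/C$, it decreases $E$ by $2\Delta/p$.
\end{itemize}
Using only primes outside $\cR$, the total available increase is $(2\log2+o(1))/\ell$, and the total available decrease is $(2c_0+o(1))/\ell$. Both exceed $|E|$. We flip primes of the appropriate kind, one at a time, until $E$ vanishes or changes sign. At that point
\[
|E|\le\frac{2(C+1)}N\le\frac{K^2}{4N}.
\]
These flips do not alter the numbers $\alpha_p$. We now apply the conclusion of Lemma \ref{l:key} with $x_0=-E$, and set $f(p)=a_p$ for $p\in\cP$. This gives
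\[
|L(f,N)-\tau_i|=\Big|E+\sum_{p\in\cP}a_p\alpha_p\Big|\le T^{-1/2}\le\eta(N).
\]
All the primes that we changed belong to $\cW_i\setminus\cR$, so the required assignment exists.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t:main} and Corollary \ref{c:all}]
Theorem \ref{t:main} is the case $\tau_i=0$ of Theorem \ref{t:general}, for any admissible sequence $(N_i)$.

Suppose that the first assertion of Corollary \ref{c:all} failed for pairs $(N,\tau)$ with arbitrarily large $N$. We could then select from them a sequence $(N_i,\tau_i)$ satisfying the hypotheses of Theorem \ref{t:general}, which is a contradiction. The second assertion follows from the case $\tau=0$ together with \eqref{e:lower}.
\end{proof}

\end{document}
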